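# Subadditivity of multiplier ideals forces regularity in codimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi and Watanabe proved that a normal $\mathbb Q$-Gorenstein surface singularity satisfies $\mathcal J(\mathfrak{ab})\subseteq\mathcal J(\mathfrak a)\mathcal J(\mathfrak b)$ for all ideals if and only if it is log terminal. We prove that, in characteristic zero and dimension at least three, this property forces the ring to be factorial, terminal, and regular in codimension three. In particular, a threefold has the property if and only if it is smooth. The same equivalence holds for toric and finite quotient singularities of every dimension at least three.

## 1. Introduction

Throughout, $(A,\mathfrak m)$ is a normal $\mathbb Q$-Gorenstein local domain of dimension $n$, essentially of finite type over a field of characteristic zero. Its residue field is arbitrary, and all ideals are nonzero. Call $A$ *subadditive* if
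$$\mathcal J(\mathfrak{ab})\subseteq\mathcal J(\mathfrak a)\mathcal J(\mathfrak b)\qquad\text{for all ideals }\mathfrak a,\mathfrak b\subseteq A.$$
No fractional exponents are allowed here. Call $A$ *weakly subadditive* if $\mathcal J(\mathfrak{ab})$ always lies in the integral closure of $\mathcal J(\mathfrak a)\mathcal J(\mathfrak b)$. Both properties pass to localizations.

### Previous results

Demailly, Ein and Lazarsfeld [DEL] proved that regular rings are subadditive. Takagi and Watanabe [TW, Theorem 2.2] proved that in dimension two, and in any characteristic, $A$ is subadditive if and only if it is log terminal. They also gave two log terminal threefolds that are not subadditive, a hypersurface and a cyclic quotient. Hsiao [Hs] answered a question of theirs with a Gorenstein toric counterexample.

Another line of work proves subadditivity on singular varieties after inserting a correction term such as the Jacobian ideal. See Takagi [Ta1, Ta2], Eisenstein [Ei], and, for test ideals, Smolkin [Sm]. These formulas do not decide when a correction is necessary. To my knowledge, no characterization of subadditive rings was known in any dimension above two.

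### New results

**Theorem A.** *Suppose that $n\ge3$ and $A$ is weakly subadditive. Then $A$ is factorial, Gorenstein and terminal, and $A_P$ is regular for every prime $P$ of height at most three.*

**Theorem B.** *Suppose that one of the following holds:*

1. *$n\le 3$;*
2. *$A$ is a local ring of a toric variety;*
3. *$A$ is the local ring at the origin of $\mathbb C^n/G$, with $G\subset GL_n(\mathbb C)$ finite.*

*Then $A$ is subadditive if and only if it is regular or is a two-dimensional log terminal singularity.*

Thus the classification of [TW] extends to dimension three, where no singular examples remain. Both theorems rest on the following construction, which makes no subadditivity assumption.

**Theorem C.** *Let $n\geq 3$, let $\mathfrak a$ be a non-principal ideal, and let $v$ be a divisorial valuation centered at $\mathfrak m$. Put $I=\{e\in A: v(e)\ge v(\mathfrak a)\}$. Then there is an ideal $\mathfrak b$ such that*
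$$\mathcal J(\mathfrak{ab})\not\subseteq\overline{I\cdot\mathcal J(\mathfrak b)}.$$
*Consequently, if $A$ is weakly subadditive, then*
$$v(\mathcal J(\mathfrak a))<v(\mathfrak a).\tag{1}$$

In §3 we show that an ordinary ideal can produce an arbitrary fractional twist on a proper subvariety. When $n\ge3$, that subvariety can be a surface. In §4 we choose the surface and the twist so that the residue theorem gives Theorem C. The remaining sections construct ideals violating (1).

I do not settle the general classification for $n\geq4$; see the final remark.

## 2. Conventions

Adjoin to the ground field lifts of a transcendence basis of $A/\mathfrak m$. Then $A$ is the local ring of a closed point of a variety over a field $k$ of characteristic zero, not necessarily algebraically closed. Differential forms are taken over $k$. Put $X=\operatorname{Spec}A$. Resolutions are projective, and "snc" means simple normal crossing.

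A *divisorial valuation* is $w=q\operatorname{ord}_G$, where $q\in\mathbb Q_{>0}$ and $G$ is a prime divisor on a resolution $Y\to X$. Its log discrepancy is $\lambda_X(w)=q(1+\operatorname{ord}_GK_{Y/X})$. It is *exceptional* if its center has height at least two. We have
$$\mathcal J(\mathfrak b)=\{e\in\operatorname{Frac}A:\ w(e)+\lambda_X(w)>w(\mathfrak b)\text{ for all divisorial }w\}.\tag{2}$$

We use two standard facts; see [La, Chapter 9]. Let $W$ be a resolution of the spectrum of a local domain essentially of finite type over $k$. Let $D$ be a $\mathbb Q$-divisor on $W$ whose fractional part has snc support.

- **(V) Local vanishing.** If a positive multiple of $D$ is globally generated, then $H^1(W,K_W+\lceil D\rceil)=0$.
- **(B) Birational invariance.** For any further resolution $\mu:W'\to W$, we have $\mu_*\mathcal O(K_{W'/W}+\lceil\mu^*D\rceil)=\mathcal O(\lceil D\rceil)$.

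On any model where $\mathfrak a$ becomes invertible, write $\mathfrak a\mathcal O=\mathcal O(-F_{\mathfrak a})$.

## 3. Fractional twists on subvarieties

Fix an ideal $\mathfrak a$ and a prime $P$ of height $c\ge1$ such that $A_P$ is regular and $\mathfrak a\not\subseteq P$. Put $Z=\operatorname{Spec}A/P$. Let $\tau$ be a nonzero rational $N$-canonical form on $Z$.

Choose a resolution $\widetilde Z\to Z$ on which $\mathfrak a$ is invertible and the fractional part of $\frac1N\operatorname{div}\tau$ has snc support. Define submodules of $k(Z)$ by
$$\mathcal G(\tau)=H^0\bigl(\widetilde Z,\lceil\tfrac1N\operatorname{div}\tau\rceil\bigr),\qquad
\mathcal G(\tau,\mathfrak a)=H^0\bigl(\widetilde Z,\lceil\tfrac1N\operatorname{div}\tau\rceil-F_{\mathfrak a}\bigr).$$
By (B), they do not depend on $\widetilde Z$.

**Proposition 3.1.** *There are an ideal $\mathfrak b\subseteq A$ and an element $\chi\in k(Z)^\times$ such that*
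$$\mathcal J(\mathfrak b)|_Z\subseteq\chi\,\mathcal G(\tau)
\qquad\text{and}\qquad
\chi\,\mathcal G(\tau,\mathfrak a)\subseteq\mathcal J(\mathfrak{ab})|_Z.$$

That sums of ideals produce fractional exponents is familiar from Mustață's summation formula [Mu]. The lifting argument in Step 4 is the usual one for restriction theorems; compare [La, §9.5] and [Ei].

*Proof.* **Step 1: the ideal $\mathfrak b$.** Choose $t_1,\dots,t_c\in P$ generating $PA_P$, and put $\mathfrak q=(t_1,\dots,t_c)$. Let $\sigma$ generate $\mathcal O_X(rK_X)$ for some $r\geq1$. Let $\sigma_Z$ be the residue of $\sigma/(t_1\cdots t_c)^r$ along $Z$. It is a nonzero rational $r$-canonical form on $Z$.

Replacing $\tau$ by a power changes neither module, so assume $r\mid N$ and $N\ge2$. Multiplying $\tau$ by an $N$-th power of a function rescales both modules by the same factor. Every element of $k(Z)^\times$ is congruent, modulo $N$-th powers, to an element of $A/P$. We may therefore assume
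$$\tau=\sigma_Z^{N/r}g^{1-N},\qquad g\in A\smallsetminus P.$$

Choose a log resolution $Y\to X$ of $\mathfrak q$, $\mathfrak a$ and $g$ which, over $\operatorname{Spec}A_P$, is the blowup of the closed point. Let $F$ be the unique prime divisor on $Y$ with center $P$. Write
$$\mathfrak q\mathcal O_Y=\mathcal O_Y(-F-T),\qquad K_{Y/X}=(c-1)F+K',$$
where $F$ occurs in neither $T$ nor $K'$. No component of $T$ has image containing $Z$. Hence there is $u\in A\smallsetminus P$ with $\operatorname{div}_Yu\ge T$. Set
$$\mathfrak b=\mathfrak q^{cN}+(gu^{cN}),\qquad \chi=u^{c(N-1)},\qquad
\Theta=cT-K'+\left(1-\tfrac1N\right)\operatorname{div}_Yg.$$

**Step 2: the modules can be computed on $F$.** We claim that
$$H^0(F,\lceil-\Theta|_F\rceil)=\mathcal G(\tau),\qquad
H^0(F,\lceil-\Theta|_F\rceil-F_{\mathfrak a}|_F)=\mathcal G(\tau,\mathfrak a).\tag{3}$$
The coordinates $(t_1:\dots:t_c)$ give a projective birational morphism $F\to Z\times\mathbb P^{c-1}$. The divisors $H_i=\operatorname{div}_Yt_i-F-T$ restrict on $F$ to the pullbacks of the coordinate hyperplanes. Put
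$$\Omega=d\log(t_2/t_1)\wedge\dots\wedge d\log(t_c/t_1),$$
with $\Omega=1$ if $c=1$. Up to sign, the residue of $\sigma/(t_1\cdots t_c)^r$ along $F$ is $\sigma_Z\wedge\Omega^r$. By adjunction,
$$\tfrac1r\operatorname{div}_F(\sigma_Z\wedge\Omega^r)=\Bigl(K'-cT-\sum H_i\Bigr)\Big|_F.$$
Therefore
$$-\Theta|_F=\tfrac1N\operatorname{div}_F(\tau\wedge\Omega^N)+\sum H_i|_F.$$

The right side makes sense on every resolution of $Z\times\mathbb P^{c-1}$. On passing to a higher resolution, it changes by pulling back and adding the relative canonical divisor. On $\widetilde Z\times\mathbb P^{c-1}$ it is the pullback of $\frac1N\operatorname{div}\tau$. Applying (B) on a common resolution proves (3).

**Step 3: the first inclusion.** Let $\Gamma$ be a prime divisor on $F$. At its generic point, choose regular parameters $x,y$ of $Y$ such that $F=(y=0)$ and the snc divisor of the resolution is contained in $(xy=0)$. Locally,
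$$T=\alpha\operatorname{div}x,\qquad K'=\delta\operatorname{div}x,\qquad
g=(\text{unit})\,x^\beta,\qquad u=x^\alpha u',$$
where $u'$ is regular and not divisible by $y$. Put
$$\ell=\operatorname{ord}_\Gamma(u'|_F),\qquad s=\ell+\frac{\beta}{cN}.$$
Let $w$ be the monomial valuation with $w(x)=1$ and $w(y)=s$. It is divisorial.

Since $u'\in(x^\ell,y)$ and $s\geq \ell$, we have $w(u')\ge\ell$. Locally $\mathfrak b=x^{cN\alpha}(y^{cN},x^\beta u'^{\,cN})$. Hence
$$w(\mathfrak b)=cN(\alpha+s),\qquad\lambda_X(w)=1+\delta+cs.$$
For $e\in\mathcal J(\mathfrak b)\smallsetminus P$, formula (2) gives
$$\begin{aligned}
\operatorname{ord}_\Gamma(e|_F)\ \ge\ w(e)&>cN(\alpha+s)-1-\delta-cs\\
&=\left[c\alpha-\delta+\left(1-\tfrac1N\right)\beta\right]+c(N-1)(\alpha+\ell)-1\\
&=\operatorname{ord}_\Gamma(\Theta|_F)+\operatorname{ord}_\Gamma(\chi|_F)-1.
\end{aligned}$$
Thus $\operatorname{div}_F(e/\chi)\ge\lfloor\Theta|_F\rfloor$. The first inclusion follows from (3).

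**Step 4: the second inclusion.** Note that
$$-F-\Theta=K_{Y/X}-c(F+T)-\left(1-\tfrac1N\right)\operatorname{div}_Yg.\tag{4}$$
Both $-(F+T)$ and $-F_{\mathfrak a}$ are globally generated. So (V) gives
$$H^1(Y,\lceil-\Theta\rceil-F_{\mathfrak a}-F)=0.$$
By the snc condition, rounding commutes with restriction to $F$. By (3), every element of $\mathcal G(\tau,\mathfrak a)$ is therefore the restriction of a rational function $e$ with $\operatorname{div}_Ye\ge\lfloor\Theta\rfloor+F_{\mathfrak a}$.

For every divisorial valuation $w$, equation (4) gives
$$w(e)+\lambda_X(w)-w(\mathfrak a)-c\,w(\mathfrak q)-\left(1-\tfrac1N\right)w(g)
\ \ge\ \lambda_Y(w)-w(F+\{\Theta\})\ \ge\ 0.$$
The pair $(Y,F+\{\Theta\})$ is purely log terminal, so the last inequality is strict unless $w$ is a multiple of $\operatorname{ord}_F$. Bounding a minimum by a weighted average, we also have
$$w(\mathfrak b)\le\tfrac1Nw(\mathfrak q^{cN})+\left(1-\tfrac1N\right)w(gu^{cN})
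=c\,w(\mathfrak q)+\left(1-\tfrac1N\right)w(g)+w(\chi).$$
For $w=\operatorname{ord}_F$ this inequality is strict, as it reads $0<c$.

Together these give $w(e\chi)+\lambda_X(w)>w(\mathfrak{ab})$ for every $w$. Hence $e\chi\in\mathcal J(\mathfrak{ab})$. ∎

## 4. Proof of Theorem C

Let $\mathfrak a$, $v$ and $I$ be as in Theorem C. We need a surface carrying a curve that meets the closed fibre in a single rational point. An étale neighborhood allows us to arrange this.

**Lemma 4.1.** *There are a local, essentially étale extension $A\to A'$, a regular integral surface $S$ projective over $\operatorname{Spec}A'$, and a closed point $p\in S$ with the following properties.*

1. *The reduced closed fibre $\Gamma$ of $S$ is a connected curve, and $H^0(\Gamma,\mathcal O_\Gamma)=k(p)$.*
2. *There is a prime divisor $C\not\subseteq\Gamma$ such that $C+\Gamma$ is snc and $C\cap\Gamma=\{p\}$.*
3. *The globally generated sheaf $M=\mathfrak a\mathcal O_S$ is invertible, $M|_\Gamma$ is nontrivial, and $I\mathcal O_{S,p}\subseteq M_p$.*
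4. *If $P\in X$ is the image of the generic point of $S$, then $A_P$ is regular, $\mathfrak a\not\subseteq P$, and $k(S)=\operatorname{Frac}(A/P)$.*

*Proof.* Choose a log resolution $Y\to X$ of $\mathfrak a$ and $\mathfrak m$ on which $v$ corresponds to a divisor $E_0$. The reduced closed fibre $E$ is a connected snc divisor.

Generators of $\mathfrak a$ define a morphism $Y\to\mathbb P^l_A$. Some component of $E$ is not contracted to a point. Otherwise $E$ would map to a single point, and one generator $a_i$ would generate $\mathfrak a\mathcal O_Y$ along $E$, hence everywhere. Normality of $A$ would then give $\mathfrak a=(a_i)$.

Choose a closed point $p_0\in E_0$ on no other component of $E+F_{\mathfrak a}$. Then $I\mathcal O_{Y,p_0}\subseteq\mathfrak a\mathcal O_{Y,p_0}$. Let $C_0\subset Y$ be the closure of a regular curve germ through $p_0$ transverse to $E_0$. It is proper and quasi-finite, hence finite, over $X$.

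Over the strict henselization of $A$, the curve $C_0$ becomes a disjoint union of local schemes. Consequently, for a suitable local essentially étale extension $A'$, its base change has a connected component $C$ that is local, whose closed point $p$ lies over $p_0$ and has the same residue field as $A'$. Write $Y',E'$ for the base changes of $Y,E$. The curve $C$ is regular and meets $E'$ only at $p$, transversally. The divisor $E'$ is connected because $A'$ is normal.

Spread these data out to quasi-projective varieties over $k$. Take a sufficiently ample line bundle $H$ on $Y'$ and a finite-dimensional $k$-space of sections which generates $\mathcal I_C\otimes H$ and embeds $Y'\smallsetminus C$. Let $S$ be the intersection of $n-2$ general members, taken over $\operatorname{Spec}A'$.

At $p$, their equations form part of a minimal generating set of $\mathcal I_C$. Away from $C$, Bertini's theorem applies to $Y'$ and to the strata of $E'$. Thus $S$ is a regular surface, $\Gamma=S\cap E'$ is reduced, and (2) holds.

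An ample divisor on a connected projective Cohen–Macaulay scheme of dimension at least two is connected. Applying this successively, starting with $E'$, shows that $\Gamma$ is connected. Hence $S$ is connected, and so integral. Since $p$ is rational over the residue field of $A'$, we obtain (1).

The degree of $M|_\Gamma$ is $(-F_{\mathfrak a})\cdot H^{n-2}\cdot E'$. This is positive because $-F_{\mathfrak a}$ is globally generated and some component of $E'$ is not contracted. This proves (3).

For (4), work with the spread-out varieties. Choose a dense open $U\subseteq Y'\smallsetminus C$ that maps by an étale morphism into the regular locus of $X$, away from $V(\mathfrak a)$. By generality, $S\cap U$ is dense in $S$.

The pairs of distinct geometric points of $U$ with the same image in $X$ form a scheme of dimension at most $n$. Requiring both points to lie on $S$ imposes $2(n-2)$ independent linear conditions. For general $S$, such pairs on $S$ therefore form a set of dimension at most
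$$n-2(n-2)\le1.$$
So $S\to X$ is generically injective on geometric points. In characteristic zero it is then birational onto its image. ∎

Put $L=\omega_S(C+\Gamma)$.

**Lemma 4.2.** *Every global section of $L$ vanishes at $p$. Some global section of $L\otimes M$ does not vanish at $p$.*

*Proof.* The first assertion is the residue theorem on $\Gamma$. Indeed, $L|_\Gamma=\omega_\Gamma(p)$. By duality, $H^1(\omega_\Gamma(p))=0$ and $H^1(\omega_\Gamma)$ is one-dimensional over $k(p)$. In the sequence
$$0\to\omega_\Gamma\to\omega_\Gamma(p)\to k(p)\to0,$$
the connecting map is thus an isomorphism. So evaluation at $p$ is zero on global sections.

For the second assertion, first note that $H^0(\Gamma,M^{-1})=0$. Otherwise a nonzero section, multiplied by a suitable section of the globally generated bundle $M|_\Gamma$, would give a nonzero constant. That would trivialize $M|_\Gamma$. By duality, $H^1(\Gamma,\omega_\Gamma\otimes M)=0$.

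Also $H^1(S,\omega_S\otimes M)=0$ by (V). Hence $H^1(S,\omega_S(\Gamma)\otimes M)=0$, and the restriction map
$$H^0(S,L\otimes M)\to H^0(C,(L\otimes M)|_C)$$
is surjective. The curve $C$ is affine, so the assertion follows. ∎

We now realize $L$ by a fractional twist. Let $B=A/P$, and let $\operatorname{Spec}B'$ be the image of $S$ in $\operatorname{Spec}A'$. Then $S\to\operatorname{Spec}B'$ is a resolution. The components $\Gamma_i$ of its closed fibre have negative definite intersection matrix.

Solve $(C+\sum c_i\Gamma_i)\cdot\Gamma_j=0$ for all $j$. Since $\Gamma$ is connected and meets $C$, every $c_i$ is positive. Perturb the $c_i$ slightly, keeping them positive and rational, so that $D=C+\sum c_i\Gamma_i$ has positive degree on every $\Gamma_j$. Then $D$ is ample.

For large divisible $m$, take a general $R\in|mD|$. It has no component in common with $C+\Gamma$, and $R+C+\Gamma$ is snc. Write $mD-R=\operatorname{div}\varphi$. If $N$ exceeds the absolute values of all coefficients of this divisor, then
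$$\lceil\tfrac1N\operatorname{div}\varphi\rceil=C+\Gamma.$$
Choose a nonzero rational two-form $\eta$ on $S$, use it to regard $L$ as a subsheaf of $k(S)$, and put $\tau=\varphi\eta^N$. By Lemma 4.1(4), $\tau$ is a rational pluricanonical form on $Z=\operatorname{Spec}B$.

The extension $B\subseteq B'$ is birational and essentially unramified. By Zariski's main theorem, $B'$ is a localization of a finite birational $B$-algebra. Every resolution of $Z$ factors through this algebra, and so localizes to a resolution of $\operatorname{Spec}B'$. By (B),
$$\mathcal G(\tau)B'=H^0(S,L),\qquad \mathcal G(\tau,\mathfrak a)B'=H^0(S,L\otimes M).$$

Let $\nu$ be the order valuation of the regular local ring $\mathcal O_{S,p}$. It is nonnegative on $B'$. Let $\xi,\mu\in k(S)$ be local generators at $p$ of $L$ and $M$, respectively. Lemmas 4.1(3) and 4.2 give
$$\nu(\mathcal G(\tau))>\nu(\xi),\qquad
\nu(\mathcal G(\tau,\mathfrak a))=\nu(\xi\mu),\qquad
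\nu(I|_Z)\ge\nu(\mu).$$

The prime $P$ has height $n-2\ge1$, so Proposition 3.1 applies. For the resulting $\mathfrak b$ and $\chi$,
$$\nu\bigl(\mathcal J(\mathfrak{ab})|_Z\bigr)\le\nu(\chi\xi\mu)<\nu\bigl((I\cdot\mathcal J(\mathfrak b))|_Z\bigr).$$
Integral dependence persists modulo $P$, so $\mathcal J(\mathfrak{ab})\not\subseteq\overline{I\cdot\mathcal J(\mathfrak b)}$.

If $A$ is weakly subadditive, it follows that $\mathcal J(\mathfrak a)\not\subseteq I$. This is (1), and Theorem C is proved. ∎

## 5. Consequences in every dimension

**Proposition 5.1.** *If $n\ge3$ and $A$ is weakly subadditive, then $A$ is factorial, terminal and Gorenstein.*

*Proof.* By (1), every ideal $\mathfrak a$ satisfying $\mathcal J(\mathfrak a)\subseteq\mathfrak a$ is principal.

Let $G$ be a prime divisor on a resolution with $\lambda_X(\operatorname{ord}_G)\le1$, and let $P$ be its center. By (2), every $e\in\mathcal J(P)$ satisfies
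$$\operatorname{ord}_G e>\operatorname{ord}_G P-1\ge0.$$
So $\mathcal J(P)\subseteq P$, and $P$ is principal.

This applies to every height-one prime, so $A$ is factorial. It also shows that no such $G$ is exceptional, so $A$ is terminal. Terminal singularities are rational [KM, Theorem 5.22], hence Cohen–Macaulay. The canonical module is free by factoriality, so $A$ is Gorenstein. ∎

We also need a version of (1) for adjoint ideals. Assume that $A$ is Gorenstein and that $f\in\mathfrak m$ defines a reduced divisor. Put
$$\operatorname{adj}(f)=\{e\in A:\ w(e)+\lambda_X(w)>w(f)\text{ for all exceptional }w\}.$$
On a log resolution where the strict transform $\widetilde D$ of $\operatorname{div}f$ is regular,
$$\operatorname{adj}(f)=f\cdot H^0(Y,K_{Y/X}+\widetilde D).\tag{5}$$
Thus membership can be tested on the exceptional divisors of $Y$, and $\operatorname{adj}$ commutes with étale extension. The ideal $\operatorname{adj}(f)$ equals $A$ exactly when $(X,\operatorname{div}f)$ is purely log terminal.

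**Lemma 5.2.** *In this situation:*

1. *If $f=h_1\cdots h_d$ with $h_i\in\mathfrak m$, then $\operatorname{adj}(f)=\sum_i(f/h_i)\operatorname{adj}(h_i)$.*
2. *If $n\ge3$ and $A$ is weakly subadditive, then $v(\operatorname{adj}(f))<v(f)$ for every divisorial $v$ centered at $\mathfrak m$.*

*Proof.* For the first assertion, the strict transforms $\widetilde D_i$ of the divisors $\operatorname{div}h_i$ are disjoint. Summation gives an exact sequence
$$0\to\mathcal O_Y^{d-1}\to\bigoplus_i\mathcal O_Y(\widetilde D_i)\to\mathcal O_Y(\widetilde D)\to0.$$
Twist by $K_{Y/X}$ and apply (V) and (5).

For the second, choose $Y$ to have a divisor centered at $\mathfrak m$. Put
$$\mathfrak a=\{e\in A:\operatorname{ord}_Ge\ge\operatorname{ord}_Gf\text{ for every exceptional prime divisor }G\subset Y\}.$$
This ideal is proper and has height at least two, so it is not principal. It contains $f$ and has the same order as $f$ along each exceptional $G\subset Y$. Thus $\mathcal J(\mathfrak a)\subseteq\operatorname{adj}(f)$. By (1),
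$$v(\operatorname{adj}(f))\le v(\mathcal J(\mathfrak a))<v(\mathfrak a)\le v(f).\qquad\blacksquare$$

## 6. Proof of Theorem A

Every prime of height at most three lies in one of height three. By Proposition 5.1 and localization, it remains to show that a weakly subadditive ring of dimension three is regular.

Suppose that it is singular. It is Gorenstein and terminal. By Reid's theorem, such a threefold point over an algebraically closed field is compound Du Val [KM, Corollary 5.38], and so is a hypersurface of multiplicity two. Embedding dimension and multiplicity are unchanged on extending $k$ to $\bar k$. Writing $\kappa=A/\mathfrak m$, we obtain
$$\operatorname{gr}_{\mathfrak m}A=\kappa[x,y,z,t]/(Q)$$
for a nonzero quadratic form $Q$.

### Case 1: $Q$ has rank at least two

Diagonalize $Q$ and lift to $A$. This gives generators $x,y,z,t$ of $\mathfrak m$ with
$$\alpha x^2+\beta y^2+\gamma z^2+\delta t^2\in\mathfrak m^3,$$
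where $\alpha$ and $\gamma$ are units. Since
$$\mathfrak m^3=\mathfrak m(x,y)^2+\mathfrak m(z,t)^2,$$
there is an element
$$f\in\mathfrak a:=(x,y)^2\cap(z,t)^2,\qquad f\equiv\alpha x^2+\beta y^2\pmod{\mathfrak m^3}.$$
Both $(x,y)$ and $(z,t)$ have height two, because $Q$ is nonzero modulo either pair of variables. So $\mathfrak a$ is not principal.

For a two-generated ideal $\mathfrak c$, Skoda's theorem gives $\mathcal J(\mathfrak c^2)\subseteq\mathfrak c$. In the present setting, this follows by twisting the Koszul sequence
$$0\to\mathcal O_Y\to\mathcal O_Y(-F_{\mathfrak c})^{2}\to\mathcal O_Y(-2F_{\mathfrak c})\to0$$
by $K_{Y/X}$ and applying (V). Hence
$$\mathcal J(\mathfrak a)\subseteq(x,y)\cap(z,t)\subseteq\mathfrak m^2.$$
The last inclusion holds because $x,y,z,t$ are independent in $\mathfrak m/\mathfrak m^2$.

The ring $\operatorname{gr}_{\mathfrak m}A$ is reduced, since $Q$ has rank at least two. The class of $f$ in degree two is nonzero, since $\alpha$ and $\gamma$ are units. So $f$ generates the pullback of $\mathfrak m^2$ at some generic point of the exceptional divisor of the blowup of $\mathfrak m$. A divisor of the normalized blowup above that point gives a valuation $v$ with $v(f)=2v(\mathfrak m)$. Then
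$$v(\mathcal J(\mathfrak a))\ge2v(\mathfrak m)=v(f)\ge v(\mathfrak a),$$
contradicting (1).

### Case 2: $Q$ has rank one

By Weierstrass preparation,
$$\widehat A=\kappa[[x,y,z,t]]/(x^2-g(y,z,t)),\qquad\operatorname{ord}g\ge3.$$
We first find a hyperplane section that is not Du Val, and then take its norm.

**A section that is not Du Val.** We use the following criterion [Re, Theorem 4.6]: a hypersurface singularity is not canonical if, for some positive weights, the weighted order of its equation is at least the sum of the weights. Let $g_3$ be the cubic part of $g$, and work over $\bar k$.

Suppose first that $g_3$ is zero or has a linear factor. Choose coordinates with $t\mid g_3$. For the weights $(2,1,1,2)$ on $(x,y,z,t)$, the equation has weighted order at least $4=2+1+1$.

Otherwise $g_3$ defines an irreducible plane cubic. In characteristic zero such a cubic, whether smooth, nodal or cuspidal, has a flex at a smooth point. Put the flex at $(y:z:t)=(0:1:0)$, with tangent line $t=0$. Then $g_3(y,z,0)$ is a multiple of $y^3$, and $z^2t$ has nonzero coefficient.

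For the weights $(3,2,1,4)$, the only possible monomials of $g$ of weight less than $6$ are $z^4$, $yz^3$ and $z^5$. A substitution $t\mapsto t+az^2$ removes the first. A further substitution $t\mapsto t+byz+cz^3$ removes the other two. The equation now has weighted order at least $6=3+2+1$.

In either situation, substituting for $t$ a power series in $x,y,z$ of order at least four preserves the bound on the weighted order. Thus, in the new coordinates,
$$h\equiv t\pmod{\mathfrak m^4}\quad\Longrightarrow\quad(h=0)\text{ is not canonical.}\tag{6}$$
The coordinate changes involve only $y,z,t$ and finitely many constants.

**Taking a norm.** Choose a finite Galois extension $k'/k$ containing $\kappa$ and these constants. Let $\mathfrak m'$ be the maximal ideal of $A\otimes_kk'$ corresponding to $\kappa\subseteq k'$, and let $A'$ be the localization at $\mathfrak m'$. The stabilizer of $\mathfrak m'$ in $\operatorname{Gal}(k'/k)$ is $\operatorname{Gal}(k'/\kappa)$.

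By the Chinese remainder theorem, choose $h_0\in A\otimes_kk'$ congruent to $t$ modulo $\mathfrak m'^4$ and to $1$ modulo the other maximal ideals. Put
$$h=h_0+\sum_jc_j\mu_j,$$
where the $\mu_j\in A$ generate $\mathfrak m^4$ and $c_j\in k'$.

As the $c_j$ vary, the tuples $(\gamma c_j)_{\gamma,j}$, with $\gamma\in\operatorname{Gal}(k'/k)$, are Zariski dense in affine space over $k'$. This follows from linear independence of automorphisms, since $k$ is infinite. The $\mu_j$ have no common zero on the punctured spectrum. By Bertini's theorem, we may therefore choose the $c_j$ so that the conjugates $\gamma h$ define reduced divisors on $\operatorname{Spec}A'$ with no common components.

The norm $f=\prod_\gamma\gamma h$ lies in $\mathfrak m$ and defines a reduced divisor. In $A'$ it is a unit times $h_1\cdots h_d$, where the $h_i$ are the conjugates of $h$ under $\operatorname{Gal}(k'/\kappa)$.

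If $\operatorname{adj}(h)=A'$, then $(\operatorname{Spec}A',\operatorname{div}h)$ is purely log terminal. By adjunction, $(h=0)$ is then normal and log terminal [KM, 5.50 and 5.51]. It is Gorenstein, hence canonical, contrary to (6). So $\operatorname{adj}(h)\subseteq\mathfrak m'$, and the same holds for each conjugate $h_i$. Lemma 5.2(1) gives
$$\operatorname{adj}(f)A'\subseteq\sum_i(f/h_i)\,\mathfrak m'.\tag{7}$$

Let $v$ be the valuation of an exceptional divisor of the normalized blowup of $\mathfrak m'$. This divisor dominates the plane $x=0$, the reduced projectivized tangent cone. The linear part of each $h_i$ is a nonzero form in $y,z,t$, so $v(h_i)=v(\mathfrak m')$. By (7),
$$v(\operatorname{adj}(f))\ge v(f).$$
The restriction of $v$ to $A$ is divisorial and centered at $\mathfrak m$. This contradicts Lemma 5.2(2), and Theorem A is proved. ∎

## 7. Proof of Theorem B

Regular rings are subadditive by [DEL], and the case $n=2$ is [TW, Theorem 2.2]. Normal rings of dimension at most one are regular. So let $n\ge3$ and let $A$ be subadditive. We must show that $A$ is regular.

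For $n=3$ this is Theorem A. In the toric case, $A$ is factorial by Theorem A, and a factorial local ring of a toric variety is regular.

In the quotient case, the Chevalley–Shephard–Todd theorem lets us assume that $G$ contains no pseudo-reflections. Put $\mathcal O=\mathcal O_{\mathbb C^n,0}$. Then $A=\mathcal O^G\subseteq\mathcal O$ is finite and étale in codimension one. Suppose that $G\ne1$.

Choose a linear form that is an eigenvector, with eigenvalue different from $1$, for some element of $G$. Let $u_1,\dots,u_d$ represent the distinct lines in its orbit, and put $f=u_1\cdots u_d$.

The divisor of $f$ is $G$-invariant and descends to $\operatorname{Spec}A$. Since $A$ is factorial, $f$ is a unit of $\mathcal O$ times an invariant. Comparing lowest-degree terms shows that $f$ itself is invariant.

Log discrepancies of valuations are preserved under finite maps étale in codimension one [KM, proof of 5.20]. Together with Lemma 5.2(1), this gives
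$$\operatorname{adj}_A(f)\subseteq\operatorname{adj}_{\mathcal O}(f)=\sum_i(f/u_i)\,\mathcal O.$$
For $e\in\operatorname{adj}_A(f)$, write $e/f=\sum c_i/u_i$ with $c_i\in\mathcal O$. Its homogeneous part of degree $-1$ is $\sum c_i(0)/u_i$, and this is $G$-invariant.

The functions $1/u_i$ are linearly independent, and $G$ permutes the lines they span. Each of these lines is acted on nontrivially by its stabilizer. Hence every $c_i(0)$ vanishes, and $\operatorname{ord}_0e\ge\operatorname{ord}_0f$. This contradicts Lemma 5.2(2). So $G=1$ and $A$ is regular. ∎

**Remark.** The necessary conditions of Theorem A are not sufficient in general. Let $A$ be the local ring at the vertex of
$$x_1y_1+x_2y_2+x_3y_3=0.$$
This is an isolated, factorial, terminal singularity of dimension five. Put $P_1=(x_1,x_2,x_3)$ and $P_2=(x_1,y_2,y_3)$. These primes have height two, and $\mathcal J(P_i^2)\subseteq P_i$.

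The blowup $Y$ of the vertex is regular, with $K_{Y/X}=3E$. We have $P_i\mathcal O_Y=\mathcal I_i(-E)$, where the $\mathcal I_i$ define transverse smooth subvarieties of codimension two. Thus
$$\mathcal J(P_1^2P_2^2)=H^0\bigl(Y,(\mathcal I_1\cap\mathcal I_2)(-E)\bigr)\ni x_1,$$
whereas $x_1\notin P_1P_2$. So $A$ is not subadditive.

I do not know whether any singular ring of dimension at least four is subadditive. By Theorem A, such a ring would be factorial and terminal, with singular locus of codimension at least four.

## References

- [DEL] J.-P. Demailly, L. Ein and R. Lazarsfeld, *A subadditivity property of multiplier ideals*, Michigan Math. J. **48** (2000), 137–156.
- [Ei] E. Eisenstein, *Generalizations of the restriction theorem for multiplier ideals*, arXiv:1001.2841.
- [Hs] J.-C. Hsiao, *A counterexample for subadditivity of multiplier ideals on toric varieties*, arXiv:1104.5641.
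- [KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
- [La] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.
- [Mu] M. Mustață, *The multiplier ideals of a sum of ideals*, arXiv:math/0102217.
- [Re] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. **46**, Part 1 (1987), 345–414.
- [Sm] D. Smolkin, *A new subadditivity formula for test ideals*, arXiv:1805.08739.
- [Ta1] S. Takagi, *Formulas for multiplier ideals on singular varieties*, arXiv:math/0410612.
- [Ta2] S. Takagi, *A subadditivity formula for multiplier ideals associated to log pairs*, arXiv:1103.1179.
- [TW] S. Takagi and K.-i. Watanabe, *When does the subadditivity theorem for multiplier ideals hold?*, Trans. Amer. Math. Soc. **356** (2004), 3951–3961.
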